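\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{natbib}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\normop}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\normF}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\normone}[1]{\lVert #1\rVert_1}

\begin{document}
\title{A Short Proof of Optimal Community Recovery\\ by Spectrally Initialized Variational EM}
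\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Yue that spectrally initialized batch variational EM attains the nodewise Chernoff exponent $J_n$ in expectation in a general stochastic block model. The algorithm, its iteration budget and the assumptions are unchanged. The original argument uses sharp operator-norm concentration for a trimmed random graph and a separate estimate for vertices of high degree. We use neither. One union bound gives a discrepancy inequality for the untrimmed graph, and this inequality controls the trimming, the spectral step, the M-step and the E-step deterministically. The only other probabilistic step is a moment generating function at a single vertex. The resulting bound on the expected misclassification proportion is $\exp\{-J_n+Cd_n^{3/5}\}$, where $d_n$ is the degree scale; the original bound has $d_n^{3/4}$ in place of $d_n^{3/5}$.
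\end{abstract}

\section{Introduction}\label{sec:intro}
Variational EM (VEM) fits a stochastic block model by alternating between estimates of the parameters and soft community assignments. Every step reuses the same edges, so its input is correlated with the noise it has to overcome. \citet[Theorem~3.5]{LWY} showed that this reuse costs nothing to first order. For a fixed positive connectivity profile and any diverging degree scale $d_n=o(n)$, their spectrally initialized iteration has expected misclassification proportion at most $C\exp\{-J_n+Cd_n^{3/4}\}$. Here $J_n\asymp d_n$ is the Chernoff information for classifying one vertex when everything else is known. Their proof draws on several results from random matrix theory. We ask how much information about the graph the theorem really needs.

One inequality is enough. Let $A$ be the adjacency matrix and $P$ the matrix of edge probabilities. Except with probability much smaller than $\ee^{-J_n}$,
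\begin{equation}\label{eq:introstar}
 |x^\top(A-P)y|\le C\sqrt{d_n}\,(\normone x+\normone y)
 \qquad\text{for all }x,y\in[-1,1]^n.
\end{equation}
This follows from Bennett's inequality and a union bound, in the same way at every density. From it we derive the full theorem, with a smaller remainder. The only other result we quote is that spectral truncation gives a best low-rank approximation.

\subsection{Contributions and proof strategy}
\emph{Contraction by counting edges.} A VEM score can be far from its oracle value when the vertex has many mislabeled neighbors. Take $x$ in \eqref{eq:introstar} to be the indicator of such vertices, and $y$ the vector of current errors. The inequality then says that these vertices are much fewer than the current errors. This one line replaces the operator-norm analysis of the E-step, and the refinement argument never mentions the trimmed graph.

\emph{No exceptional set of high-degree vertices.} Estimating the block matrix perturbs the score of a vertex by a small multiple of its degree. We leave this term in the exponent of the Chernoff bound, where it has an explicit expectation. Hence the degrees need no truncation or tail estimate in the refinement argument.

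\emph{A crude spectral bound suffices.} The signal in the spectral step has size $d_n$, so the noise need only be $o(d_n)$. Integrating \eqref{eq:introstar} over level sets bounds the noise in the trimmed matrix by $Cd_n^{3/4}$. The initializer therefore succeeds on the event \eqref{eq:introstar}, and its exponentially small failure probability needs no further proof.

\subsection{Comparison with existing theory}
The only earlier proof of the theorem that we know is that of \citet{LWY}; we describe it from their main text, not their supplement. It uses three controls on the graph: a global bilinear bound, an operator-norm bound $C\sqrt{d_n}$ after trimming, and an expectation bound for the contribution of high-degree vertices. For the spectral estimates they draw on \citet{LLV}, \citet{LR}, \citet{BvH} and \citet{Meckes}. We replace all three controls by \eqref{eq:introstar}. We keep their soft-count estimate for the M-step, their comparison with oracle scores, and their idea of carrying a random remainder through the iteration and taking its expectation at the end. A recursion of this form for batch mean-field updates goes back to \citet{ZZ}, who treat the planted partition model.

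Our tools have classical sources. Inequality \eqref{eq:introstar} is an inhomogeneous form of the jumbledness of \citet{Thomason}, and random graphs are well known to be jumbled at scale $\sqrt{d_n}$ \citep{KS}. Discrepancy estimates are also one part of the sharp spectral argument of \citet{FO}. Our passage to the operator norm adapts the level-set proof of the converse expander mixing lemma of \citet{BL}, whose hypothesis has a geometric mean where \eqref{eq:introstar} has a sum. Its conclusion is a signed analogue of the bound of \citet{Hayes} on the spectral radius of degenerate graphs. The $K$-means step is the standard one \citep{LR,ZA}. Counting edges between successive error sets is familiar for hard assignments; see \citet{AK}, \citet{YP} and, recently, \citet[Appendix~F]{GFL}.

Expected-risk bounds are also known for other algorithms. \citet{APY} analyze hard likelihood updates when the degree is $O(\log n)$, using the concentration theorem of \citet{LLV}. \citet{Zhou} matches the oracle risk up to a constant factor by leave-one-out arguments, for a full-rank block matrix and $d_n=O(\sqrt n)$. Neither result covers the iteration studied here.

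Section~\ref{sec:model} fixes the model and the algorithm, and Section~\ref{sec:results} states the guarantees. Section~\ref{sec:mechanism} gives the four lemmas behind them, and Section~\ref{sec:discussion} describes the scope of the argument. Appendices~\ref{app:graph}--\ref{app:risk} contain all proofs.

\section{Model and Algorithm}\label{sec:model}
The setting is that of \citet{LWY}. We restate it, with the index $n$ mostly suppressed.

\subsection{A general block model}
Fix $K\ge2$ and deterministic labels $z\in[K]^n$. Community $k$ has $n_k$ vertices. The matrix $A$ is symmetric with zero diagonal, and its entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $B_{z_iz_j}$.

\begin{assumption}[Community sizes]\label{ass:size}
There is a fixed $c_0\in(0,1/K)$ with $n_k\ge c_0n$ for all $k$.
\end{assumption}
\begin{assumption}[Connectivity]\label{ass:Q}
$B=\rho_nQ$ for a fixed symmetric matrix $Q=(q_{k\ell})$ with positive entries and distinct rows. Its smallest and largest entries are $q_-$ and $q_+$.
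\end{assumption}
\begin{assumption}[Sparsity]\label{ass:sparse}
$\rho_n\to0$ and $d=d_n=n\rho_n\to\infty$.
\end{assumption}

These assumptions are in force throughout. Write
\[
 p=\rho_nq_+,\qquad D=np,\qquad Z_{ik}=\one\{z_i=k\},\qquad P=ZBZ^\top,
\]
and let $\deg_i=\sum_jA_{ij}$ and $\bar d=n^{-1}\sum_i\deg_i$. The matrix $P$ has rank at most $K$ and differs from $\E A$ only on the diagonal. Constants depend only on $K$, $c_0$, $q_\pm$, the least distance between two rows of $Q$, and the approximation factor $\alpha$ below. All statements are for large $n$, uniformly in $z$. In particular, we assume $D\ge1$, $p\le1/4$ and $d\le n$.

\subsection{Losses and nodewise information}
A soft assignment is a nonnegative $n\times K$ matrix $\tau$ with unit row sums. With minima over permutations $\sigma$ of $[K]$, the soft and hard losses are
\[
 e(\tau)=\min_\sigma\frac1n\sum_i(1-\tau_{i,\sigma(z_i)}),\qquad
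 R(\widehat z,z)=\min_\sigma\frac1n\sum_i\one\{\widehat z_i\ne\sigma(z_i)\}.
\]
We call $\tau$ \emph{aligned} if the identity attains the first minimum. The information is $J=J_n=\min_{k\ne\ell}J_{k\ell}$, where
\begin{align}
 J_{k\ell}&=\max_{0\le s\le1}\sum_{m=1}^K(n_m-\one\{m=k\})\,h_s(B_{km},B_{\ell m}),\label{eq:J}\\
 h_s(u,v)&=-\log\{u^{1-s}v^s+(1-u)^{1-s}(1-v)^s\}.\notag
\end{align}
Let $s_{k\ell}$ be a maximizer in \eqref{eq:J}.

\begin{lemma}[Rounding and the size of $J$]\label{lem:basic}
If $\widehat z_i$ maximizes $\tau_{ik}$ over $k$ for every $i$, then $R(\widehat z,z)\le2e(\tau)$. Also, $\kappa d\le J\le2D$ for a constant $\kappa>0$.
\end{lemma}

\subsection{Spectral initialization and variational EM}\label{sec:alg}
The algorithm receives $A$, $K$ and $c_0$. It first forms
\[
 A_{\rm tr}=VAV,\qquad V=\diag\bigl(\one\{\deg_i\le200c_0^{-2}\max(\bar d,1)\}\bigr)_{i\le n}.
\]
Let the diagonal matrix $\widehat\Lambda$ hold the $K$ eigenvalues of $A_{\rm tr}$ of largest magnitude, and let $\widehat U$ hold corresponding orthonormal eigenvectors. The rows of $X=\widehat U\widehat\Lambda$ are clustered by a $K$-means procedure whose squared-error objective is within a fixed factor $\alpha$ of the optimum. The resulting labels $\widehat z^{(0)}$ give
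\[
 \tau^{(0)}_{ik}=(1-n^{-1})\one\{\widehat z^{(0)}_i=k\}+(nK)^{-1}.
\]

One VEM update maps $\tau$ to $\cT(\tau)$, using the untrimmed graph. The M-step computes
\[
 \widehat\pi_k=\frac1n\sum_i\tau_{ik},\qquad
 N_{k\ell}=\sum_{i\ne j}\tau_{ik}\tau_{j\ell}A_{ij},\qquad
 H_{k\ell}=\sum_{i\ne j}\tau_{ik}\tau_{j\ell},
\]
and takes $\widehat B_{k\ell}$ to be $N_{k\ell}/H_{k\ell}$ clipped to $[n^{-2},1-n^{-2}]$. With $\phi(x,u)=x\log u+(1-x)\log(1-u)$, the E-step is
\[
 L_{ik}=\log\widehat\pi_k+\sum_{j\ne i}\sum_m\tau_{jm}\phi(A_{ij},\widehat B_{km}),\qquad
 \cT(\tau)_{ik}=\frac{\exp L_{ik}}{\sum_\ell\exp L_{i\ell}}.
\]
The iterates $\tau^{(t+1)}=\cT(\tau^{(t)})$ have positive entries, so they are defined for every graph. After
\begin{equation}\label{eq:budget}
 T_n=\max\bigl\{1,\lceil64c_0^{-2}\bar d/\log(\ee+\bar d)\rceil\bigr\}
\end{equation}
updates, the algorithm returns $\tau^{(T_n)}$, its rowwise maximizers $\widehat z$, and its M-step estimates.

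\section{Statistical Guarantees for the VEM Iterates}\label{sec:results}
The first two theorems describe the initializer and a single update on one event. The third is the main theorem of \citet{LWY}, with an improved remainder.

\begin{theorem}[Spectral initialization]\label{thm:spectral}
There are a constant $C_0\ge42q_+^{-1/2}$ and an event $\Omega_n$ with $\Prob(\Omega_n^c)\le\ee^{-50D}$ on which $e(\tau^{(0)})\le C_0d^{-1/2}$.
\end{theorem}

\begin{theorem}[Uniform one-step bound]\label{thm:step}
Let $r=r_n\to0$ be deterministic with $r\ge C_0d^{-1/2}$, and put $\gamma=21/(r\sqrt D)\le1/2$. There is a random variable $U\ge0$ with
\begin{equation}\label{eq:EU}
 \E U\le K\exp\{-J+Crd\}
\end{equation}
such that, on $\Omega_n$,
\begin{equation}\label{eq:step}
 e\{\cT(\tau)\}\le\gamma\,e(\tau)+U\qquad\text{for every $\tau$ with }e(\tau)\le r.
\end{equation}
\end{theorem}

\begin{theorem}[Expected risk]\label{thm:main}
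Under Assumptions~\ref{ass:size}--\ref{ass:sparse}, the algorithm of Section~\ref{sec:alg} with the budget \eqref{eq:budget} satisfies
\begin{equation}\label{eq:main}
 \tfrac12\E R(\widehat z,z)\le\E e(\tau^{(T_n)})\le\exp\{-J_n+Cd_n^{3/5}\}
 =\exp\{-(1-o(1))J_n\}.
\end{equation}
On $\Omega_n$ we have $T_n=O(d_n/\log d_n)$. If the budget is raised to $\lceil6c_0^{-2}\bar d\,\rceil$, then \eqref{eq:main} holds with $d_n^{1/2}$ in place of $d_n^{3/5}$.
\end{theorem}

\begin{corollary}[Exact recovery and parameter estimation]\label{cor:exact}
If $J_n\ge(1+\epsilon)\log n$ for a fixed $\epsilon>0$, then $\Prob\{R(\widehat z,z)=0\}\to1$. With or without this condition, the aligned output satisfies $\max_{k,\ell}|\widehat B_{k\ell}-B_{k\ell}|/\rho_n=O_\Prob(d_n^{-1/2})$.
\end{corollary}

\section{Mechanism of the Proof}\label{sec:mechanism}
Probability enters only through the first and last of the following lemmas. The first defines the event $\Omega_n$.

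\begin{lemma}[The graph event]\label{lem:graph}
Put $a=21\sqrt D$, and let $\Omega_n$ be the event that
\begin{equation}\label{eq:star}
 |x^\top(A-P)y|\le a(\normone x+\normone y)\qquad\text{for all }x,y\in[-1,1]^n.
\end{equation}
Then $\Prob(\Omega_n^c)\le\ee^{-50D}$. On $\Omega_n$ we have $c_0^2D/2\le\bar d\le2D$.
\end{lemma}

\begin{remark}[Why no trimming is needed]
An operator-norm bound would control $\one_S^\top(A-P)\one_{S'}$ by $C\sqrt{D|S||S'|}$. This fails in very sparse graphs when $S$ is one vertex of high degree and $S'$ is its neighborhood. The bound $a(|S|+|S'|)$ tolerates such stars, and is of the same order when the two sets have comparable sizes.
\end{remark}

Sets of very different sizes can instead be handled by a bound on the degrees. Combining the two bounds gives what the initializer needs.

\begin{lemma}[From discrepancy to operator norm]\label{lem:norm}
Let $a,b>0$. Suppose that a symmetric matrix $M$ has $\max_i\sum_j|M_{ij}|\le b$ and satisfies $|x^\top My|\le a(\normone x+\normone y)$ for all $x,y\in[-1,1]^n$. Then $\normop M^2\le8ab$.
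\end{lemma}

Applied to two columns of $\tau$, inequality \eqref{eq:star} controls the M-step.

\begin{lemma}[M-step]\label{lem:Mstep}
There is a constant $r_0>0$ such that, on $\Omega_n$, every aligned $\tau$ with $e(\tau)\le r_0$ satisfies, for all $k,\ell$,
\[
 \widehat\pi_k\ge c_0/2,\qquad
 |\widehat B_{k\ell}/B_{k\ell}-1|\le C\{e(\tau)+d^{-1/2}\}\le1/2.
\]
\end{lemma}

Finally, for $z_i=k$ and $\ell\ne k$, the oracle log-likelihood ratio is
\[
 G_{i\ell}=\sum_{j\ne i}\{\phi(A_{ij},B_{kz_j})-\phi(A_{ij},B_{\ell z_j})\}.
\]
Its Chernoff bound survives a perturbation proportional to the degree.

\begin{lemma}[Chernoff bound with a degree term]\label{lem:oracle}
For $z_i=k\ne\ell$ and $0\le\theta\le1$,
\[
 \E\exp\{-s_{k\ell}G_{i\ell}+\theta\deg_i\}\le\exp\{-J+4\theta D\}.
\]
\end{lemma}

To prove Theorem~\ref{thm:step}, we set aside the vertices whose neighbors carry total error above $3rD$. By \eqref{eq:star} they form a fraction at most $\gamma e(\tau)$ of the graph. At every other vertex the fitted score favors the true class by at least $G_{i\ell}-Cr(\deg_i+D)$. This quantity does not involve $\tau$, so Lemma~\ref{lem:oracle} applies to it.

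\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:main} contains the expected-risk theorem of \citet{LWY} under the same hypotheses, including rank-deficient and disassortative $Q$ and arbitrarily slow growth of $d_n$. The simplification comes from proving less along the way. They obtain an initial error $O(d^{-1})$ and a contraction factor $O(d^{-1/2})$ on a fixed neighborhood. We use an initial error $O(d^{-1/2})$ and a factor $O(d^{-1/10})$ on a shrinking neighborhood, which are enough for the prescribed budget. We do not reprove those sharper intermediate statements. Nor do we revisit their minimax lower bound and exact-recovery converse, which concern all estimators and are not part of the expected-risk theorem.

\appendix

\section{The Graph Event}\label{app:graph}
We use the inequality of \citet{Bennett}; see also \citet[Theorem~2.9]{BLM}. Let $Y$ be a sum of independent centered variables, each at most $1$, with total variance at most $\sigma^2$. For $t>0$ and $u=t/\sigma^2$,
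\begin{equation}\label{eq:bennett}
 \Prob(Y\ge t)\le\exp\bigl[-\sigma^2\{(1+u)\log(1+u)-u\}\bigr]\le(1+u)^{-t/2}.
\end{equation}
The second inequality is $\log(1+u)\ge2u/(2+u)$.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Once the signs of the coordinates of $x$ and $y$ are fixed, the function $x^\top(A-P)y-a(\normone x+\normone y)$ is affine in each coordinate separately. It is therefore enough to show that it is nonpositive for $x,y\in\{-1,0,1\}^n$. Replacing $x$ by $-x$ then gives the absolute value.

Put $\lambda=10\sqrt D$. Fix such a pair, let $m$ be the size of the union of the two supports, and set
\[
 Y=\tfrac12x^\top(A-\E A)y=\sum_{i<j}\tfrac12(x_iy_j+x_jy_i)(A_{ij}-\E A_{ij}).
\]
The diagonal matrix $\E A-P$ contributes at most $\normone x$ to $x^\top(A-P)y$. Since $m\le\normone x+\normone y$ and $2\lambda+1\le a$, it suffices that $Y\le\lambda m$ for every pair.

The sum has at most $m^2/2$ nonzero terms, each of absolute value at most $1$ and variance at most $p$. So $Y\le\lambda m$ always holds if $m\le2\lambda$. If $m>2\lambda$, then \eqref{eq:bennett} gives
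\[
 \Prob(Y>\lambda m)\le\beta^2,\qquad \beta=(1+u)^{-\lambda m/4},\qquad u=\frac{2\lambda}{pm}.
\]
Apply Bernoulli's inequality $(1+u)^c\ge1+cu$, valid for $c\ge1$, first with $c=\lambda/4$ and then with $c=m/(2\lambda)$. This gives two bounds,
\[
 \beta\le\Bigl(\frac{\lambda^2}{2pm}\Bigr)^{-m}=\Bigl(\frac m{50n}\Bigr)^m,
 \qquad
 \beta\le\Bigl(\frac1p\Bigr)^{-\lambda^2/2}=p^{50D}.
\]
There are $8^m\binom nm\le(8\ee n/m)^m$ pairs with a given $m$. Using each bound for one factor of $\beta^2$,
\[
 \Prob(\Omega_n^c)\le p^{50D}\sum_{m\ge1}(8\ee/50)^m\le p^{50D}\le\ee^{-50D}.
\]

Finally, $x=y=\one$ in \eqref{eq:star} gives $|\bar d-\one^\top P\one/n|\le2a=o(D)$. Also $c_0^2D\le\one^\top P\one/n\le D$, where the lower bound comes from a block with $q_{k\ell}=q_+$.
\end{proof}

\section{Spectral Initialization}\label{app:spectral}
\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $x$ be a unit vector. For $s>0$, define $x^s$ by $x^s_i=\sgn(x_i)\one\{|x_i|>s\}$, and let $m(s)=\normone{x^s}$. Then $m$ is nonincreasing, $x=\int_0^\infty x^s\,ds$ and $\int_0^\infty2s\,m(s)\,ds=1$. For $s<t$, the two hypotheses give
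\[
 |\langle x^s,Mx^t\rangle|\le\min\{2a\,m(s),\ b\,m(t)\}.
\]
Fix $u>0$. Use the first bound if $t\le us$ and the second if $s<t/u$. By symmetry of $M$,
\begin{align*}
 |x^\top Mx|&\le2\iint_{0<s<t}|\langle x^s,Mx^t\rangle|\,ds\,dt\\
 &\le2\int_0^\infty2a\,m(s)\,us\,ds+2\int_0^\infty b\,m(t)\,\frac tu\,dt=2au+\frac bu.
\end{align*}
The choice $u=\sqrt{b/(2a)}$ makes the right side $\sqrt{8ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Work on the event $\Omega_n$ of Lemma~\ref{lem:graph}, where the trimming threshold lies between $100D$ and $400c_0^{-2}D$.

\emph{Noise.} Write $A_{\rm tr}-P=V(A-P)V+(VPV-P)$. The first term inherits \eqref{eq:star} and has absolute row sums at most $CD$. By Lemma~\ref{lem:norm}, its squared operator norm is at most $CaD$. For the second term, let $I$ be the set of deleted vertices. Then $99D|I|\le\one_I^\top(A-P)\one\le2an$, so $\normF{VPV-P}^2\le2n|I|p^2\le aD$. Hence
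\[
 \normop{A_{\rm tr}-P}^2\le Cd^{3/2}.
\]

\emph{Low-rank approximation.} The matrix $\widehat P=X\widehat U^\top$ is closest to $A_{\rm tr}$ in operator norm among matrices of rank at most $K$ \citep{Mirsky}. Thus $\normop{\widehat P-P}\le2\normop{A_{\rm tr}-P}$. Since $\widehat P-P$ has rank at most $2K$, we get $\normF{\widehat P-P}^2\le Cd^{3/2}$.

\emph{Clustering.} Let row $i$ of $\widetilde X$ be the $K$-means center assigned to vertex $i$, and put $\widetilde P=\widetilde X\widehat U^\top$. The matrix $P\widehat U$ has at most $K$ distinct rows, so it is a competitor in the $K$-means problem. As $X=\widehat P\widehat U$,
\[
 \normF{\widetilde P-\widehat P}^2=\normF{\widetilde X-X}^2
 \le\alpha\normF{(P-\widehat P)\widehat U}^2\le Cd^{3/2}.
\]
Consequently $\normF{\widetilde P-P}^2\le Cd^{3/2}$.

By Assumptions~\ref{ass:size} and~\ref{ass:Q}, rows of $P$ from different communities are at distance at least $2\xi$, where $\xi^2=cd^2/n$ for a constant $c>0$. Call $i$ good if row $i$ of $\widetilde P-P$ has Euclidean norm less than $\xi$. At most $Cd^{3/2}/\xi^2=O(nd^{-1/2})$ vertices are not good, so every community contains a good vertex. Good vertices with the same estimated label share a row of $\widetilde P$, and so belong to the same community. The sets of labels given to the good vertices of the $K$ communities are thus nonempty and disjoint, hence singletons. One permutation therefore labels all good vertices correctly, and
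\[
 e(\tau^{(0)})\le R(\widehat z^{(0)},z)+n^{-1}\le Cd^{-1/2}.
\]
Take $C_0=\max\{C,42q_+^{-1/2}\}$.
\end{proof}

\section{One VEM Update}\label{app:step}
For an aligned $\tau$, write $\delta_j=1-\tau_{jz_j}$ and $\varepsilon=e(\tau)$. Then
\begin{equation}\label{eq:delta}
 \normone\delta=n\varepsilon,\qquad |\tau_{jm}-Z_{jm}|\le\delta_j,\qquad
 \sum_m|\tau_{jm}-Z_{jm}|=2\delta_j.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Mstep}]
By \eqref{eq:delta}, the $k$th columns satisfy $\normone{\tau_{\cdot k}-Z_{\cdot k}}\le n\varepsilon$. In particular, $\widehat\pi_k\ge c_0-\varepsilon$. In $N_{k\ell}=\tau_{\cdot k}^\top A\tau_{\cdot\ell}$, replace $A$ by $P$ using \eqref{eq:star}, and then replace $\tau$ by $Z$. In $H_{k\ell}$, add the terms $i=j$ and replace $\tau$ by $Z$. This gives
\[
 |N_{k\ell}-B_{k\ell}n_kn_\ell|\le2an+2pn^2\varepsilon,\qquad
 |H_{k\ell}-n_kn_\ell|\le n+2n^2\varepsilon.
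\]
Since $n_kn_\ell\ge c_0^2n^2$ and $B_{k\ell}\ge q_-d/n$, both relative errors are $O(\varepsilon+d^{-1/2})$. For small $r_0$, the same holds for $N_{k\ell}/H_{k\ell}$ relative to $B_{k\ell}$. This ratio then lies in $[B_{k\ell}/2,3B_{k\ell}/2]$ and is not clipped.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Put $s=s_{k\ell}$. The expectation factors over $j\ne i$. With $u=B_{kz_j}$ and $v=B_{\ell z_j}$, the $j$th factor is
\[
 \ee^\theta u^{1-s}v^s+(1-u)^{1-s}(1-v)^s
 \le\ee^{-h_s(u,v)}+2\theta p\le\ee^{-h_s(u,v)}(1+4\theta p),
\]
because $\ee^\theta-1\le2\theta$ and $\ee^{-h_s(u,v)}\ge1-p\ge1/2$. By \eqref{eq:J}, the product is at most $\exp\{-J_{k\ell}+4\theta D\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Work on $\Omega_n$. The map $\cT$ commutes with permutations of the columns, so we may assume that $\tau$ is aligned. Note that $\gamma=a/(rD)$, so $rD\ge2a\ge1$.

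\emph{Few vertices have many mislabeled neighbors.} Let $S=\{i:(A\delta)_i>3rD\}$. By \eqref{eq:star} with $x=\one_S$ and $y=\delta$,
\[
 3rD|S|\le\one_S^\top A\delta\le D\varepsilon|S|+a|S|+an\varepsilon\le2rD|S|+an\varepsilon.
\]
Therefore
\begin{equation}\label{eq:S}
 |S|/n\le\gamma\varepsilon.
\end{equation}

\emph{The other vertices behave like the oracle.} Fix $i\notin S$, with $z_i=k$, and $\ell\ne k$. Let $\psi_{jm}=\phi(A_{ij},B_{\ell m})-\phi(A_{ij},B_{km})$, and define $\widehat\psi_{jm}$ in the same way from $\widehat B$. For $u,v\in(0,1/2]$,
\[
 |\phi(A_{ij},u)-\phi(A_{ij},v)|\le A_{ij}|\log(u/v)|+2|u-v|.
\]
Together with Assumption~\ref{ass:Q} and Lemma~\ref{lem:Mstep}, this gives
\[
 |\psi_{jm}|\le C(A_{ij}+p),\qquad |\widehat\psi_{jm}-\psi_{jm}|\le Cr(A_{ij}+p).
\]
Using \eqref{eq:delta} and $\widehat\pi_k\ge c_0/2$, we obtain
\begin{align*}
 L_{i\ell}-L_{ik}+G_{i\ell}
 &=\log\frac{\widehat\pi_\ell}{\widehat\pi_k}
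 +\sum_{j\ne i}\sum_m\bigl\{\tau_{jm}(\widehat\psi_{jm}-\psi_{jm})+(\tau_{jm}-Z_{jm})\psi_{jm}\bigr\}\\
 &\le C\{1+r(\deg_i+D)+(A\delta)_i+D\varepsilon\}\\
 &\le C_1r(\deg_i+D)
\end{align*}
for a constant $C_1$. Put $\theta=C_1r$, which is at most $1$ for large $n$. Since $\min(1,\ee^x)\le\ee^{sx}$ for $0\le s\le1$,
\[
 \cT(\tau)_{i\ell}\le\min\{1,\ee^{L_{i\ell}-L_{ik}}\}
 \le\exp\{-s_{k\ell}G_{i\ell}+\theta(\deg_i+D)\}.
\]

\emph{The remainder.} On the whole probability space, define
\[
 U=\frac1n\sum_i\sum_{\ell\ne z_i}\exp\{-s_{z_i\ell}G_{i\ell}+\theta(\deg_i+D)\}.
\]
This does not depend on $\tau$. Each vertex of $S$ contributes at most $1/n$ to the loss, so $e\{\cT(\tau)\}\le|S|/n+U$ on $\Omega_n$. With \eqref{eq:S}, this proves \eqref{eq:step}. Lemma~\ref{lem:oracle} gives $\E U\le K\exp\{-J+5\theta D\}$, which is \eqref{eq:EU}.
\end{proof}

\section{The Expected Risk}\label{app:risk}
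\begin{proof}[Proof of Lemma~\ref{lem:basic}]
If $\widehat z_i\ne\sigma(z_i)$, then $\tau_{i,\sigma(z_i)}\le1/2$. This proves the first claim. For $u,v\le p$ we have $h_s(u,v)\le-\log(1-p)\le2p$, so $J\le2D$. Also,
\[
 h_{1/2}(u,v)\ge1-\sqrt{uv}-\sqrt{(1-u)(1-v)}\ge\tfrac12(\sqrt u-\sqrt v)^2.
\]
Taking $s=1/2$ in \eqref{eq:J} gives $J_{k\ell}\ge\frac14c_0d\sum_m(\sqrt{q_{km}}-\sqrt{q_{\ell m}})^2$. This is at least $\kappa d$ because the rows of $Q$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r$, $\gamma$ and $U$ as in Theorem~\ref{thm:step}, and write $e_t=e(\tau^{(t)})$. On $\Omega_n$ we have $e_0\le r$ by Theorem~\ref{thm:spectral}. If $U\le r/2$, induction with \eqref{eq:step} gives $e_t\le r$ for all $t$, and hence $e_t\le\gamma^t+2U$. If $U>r/2$, then simply $e_t\le1\le2U/r$. So, on $\Omega_n$,
\[
 e_t\le\gamma^t+2U/r\qquad\text{for all }t\ge0.
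\]
Let $T$ be any random number of updates with $\gamma^T\le\ee^{-2D}$ on $\Omega_n$. Bounding $e_T$ by $1$ off $\Omega_n$, we get
\begin{equation}\label{eq:final}
 \E e_T\le\ee^{-50D}+\ee^{-2D}+\frac{2K}r\exp\{-J+Crd\}\le\exp\{-J+C'rd\},
\end{equation}
since $J\le2D$, $r^{-1}=O(\sqrt d)$ and $rd\ge C_0\sqrt d$.

For the prescribed budget, choose $r=d^{-2/5}$. Then $\log(1/\gamma)=(1/10+o(1))\log d$. On $\Omega_n$, the bounds on $\bar d$ in Lemma~\ref{lem:graph} give $T_n=O(d/\log d)$ and
\[
 T_n\ge\frac{32D}{\log(\ee+2D)}=(32+o(1))\frac D{\log d}.
\]
Thus $\gamma^{T_n}\le\ee^{-3D}$, and \eqref{eq:final} applies with $rd=d^{3/5}$. Lemma~\ref{lem:basic} gives the remaining relations in \eqref{eq:main}.

For the larger budget, choose $r=C_0d^{-1/2}$. On $\Omega_n$ there are at least $3D$ updates, so $\gamma^T\le2^{-3D}\le\ee^{-2D}$. Now \eqref{eq:final} applies with $rd=C_0\sqrt d$.
\end{proof}

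\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The first claim follows from $\Prob(R>0)\le n\E R$ and \eqref{eq:main}. By Markov's inequality, $e(\tau^{(T_n)})\le d^{-1/2}$ with probability tending to one, so Lemma~\ref{lem:Mstep} gives the second.
\end{proof}

\end{document}
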